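# Finite Prefixes Suffice for Qualitative Disintegration Temporal Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Carelli and Finkbeiner showed that the qualitative fragment of Disintegration Temporal Logic (DTL) can be model checked on precisely labeled, cascade-compatible Markov chains in $(k+1)$-fold exponential space, where $k$ is the alternation depth. We give a simpler proof, which uses only automata on finite words. Almost surely, a formula holds on a path exactly when some finite prefix *forces* it. The forcing prefixes form a regular language, so model checking reduces to computing reachability probabilities. The proof also lowers the bound to $k$-fold exponential space. For completeness, we include a short proof of their theorem on the linear fragment.

## 1 Introduction

Probabilistic hyperproperties often compare what is likely under different observations of a system. DTL, introduced by Carelli and Finkbeiner [4], expresses such properties by conditioning on finite or infinite parts of a trace. For example,

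$$\mathbb P\big(\,\mathbb P(\mathit{true}\ \mathsf U\ \mathit{fail}\mid[\emptyset],AP_{env})>0\,\big)\le 0.1$$

bounds the probability that the complete execution of the environment leaves a positive chance of failure.

Model checking full DTL is undecidable. The main decidability result of [4] concerns the *qualitative fragment*, where inner probabilities are compared only with $0$ and $1$. Its proof translates formulas into alternating Büchi automata. It uses alternation removal, complementation, determinization into Rabin automata, and an analysis of bottom strongly connected components. Correctness rests on a limit theorem for disintegrations.

We replace these tools by two elementary facts.

* Under the cascade property, a finite path has positive conditional probability exactly when it agrees with the observation. Hence the operator $\mathbb P(\cdots)>0$ is a projection on finite words.
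* A random path almost surely either enters a given regular set of prefixes or reaches a prefix from which that set is unreachable. Hence negation is a reachability test in a finite automaton.

A single induction then shows that every formula is, up to a null set, a reachability property. We use no result of [4], and the resulting space bound is one exponential smaller.

The paper has the following parts.

* Section 2 fixes notation and proves the second fact.
* Section 3 recalls the logic and discusses earlier work.
* Section 4 proves the main theorem.
* Section 5 treats the linear fragment, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Notations

Positions in words start at $0$. We write $w(j)$ for the letter at position $j$ and $w[m]$ for the prefix of length $m$. Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. An NFA is a nondeterministic automaton on finite words. All numbers in the input of an algorithm are rational and written in binary.

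### 2.2 Markov chains and cuts

A Markov chain $M=(S,AP,l,P,\iota)$ has a finite state set $S$, a labeling $l\colon S\to2^{AP}$, a transition matrix $P$ and an initial distribution $\iota$. It is *precisely labeled* if $l$ is injective. In that case we identify each state with its label.

A *path* is a nonempty sequence of states whose first state and transitions all have positive probability. The letter $T$ denotes an infinite path, and $\mu$ is the usual measure on infinite paths. For a finite path $w$, the event $\mathsf{Cyl}(w)$ consists of the infinite paths that begin with $w$. An *extension* of $w$ is a finite path that begins with $w$, possibly $w$ itself.

A *cut* is a map $C\colon AP\to\mathbb N\cup\{\omega\}$. It *reveals* the truth value of $a$ at position $j$ if $j<C(a)$. The revealed values generate a $\sigma$-algebra $\mathcal F_C$. We write $u\sim_C v$ if $u$ and $v$ agree on all revealed values at the positions that both have.

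**Lemma 1.** *Let $W$ be a regular set of finite paths. Almost every $T$ has a prefix in $W$ or a prefix with no extension in $W$.*

*Proof.* Take a deterministic automaton for $W$ with $d$ states, and let $p$ be the least positive entry of $P$. Call a finite path *undecided* if it has no prefix in $W$ but has an extension in $W$. Prefixes of undecided paths are undecided, and every undecided path can be extended into $W$ by at most $d$ letters. So, given that $T[m]$ is undecided, $T[m+d]$ is undecided with probability at most $1-p^d$. Almost surely, therefore, some prefix is not undecided. ∎

## 3 DTL

### 3.1 Syntax

For $A,B\subseteq AP$, we abbreviate $\mathbb P(\gamma\mid[A],B)>0$ to $\exists_{A,B}\gamma$, and $\mathbb P(\gamma\mid[A],B)=1$ to $\forall_{A,B}\gamma$. A *qualitative formula* $\alpha$ is a Boolean combination of inequalities $\sum_i c_i\,\mathbb P(\gamma_i)\le c$, where the $\gamma_i$ are generated by

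$$\gamma::=a\mid\neg a\mid\gamma\wedge\gamma\mid\gamma\vee\gamma\mid\mathsf X\gamma\mid\gamma\,\mathsf U\,\gamma\mid\gamma\,\mathsf R\,\gamma\mid\exists_{A,B}\gamma\mid\forall_{A,B}\gamma .$$

Consider a branch of the syntax tree with $t$ alternations between $\exists$ and $\forall$ and with $u$ occurrences of $\mathsf U$ or $\mathsf R$. The *alternation depth* of $\alpha$ is the largest value of $t+2u$ over all branches.

### 3.2 Semantics

A *context* is a pair $(C,n)$ of a cut and a timestamp. In each context, a formula $\gamma$ defines an event $[\![\gamma]\!]_{C,n}$. Literals are read at position $n$. The Boolean and temporal operators have their LTL meaning and leave $C$ unchanged. The term $\mathbb P(\gamma\mid[A],B)$ has the value

$$\mu\big([\![\gamma]\!]_{C',n}\,\big|\,\mathcal F_{C'}\big),\qquad
C'(a)=\begin{cases}\omega&\text{if }a\in B,\\ \max(C(a),n)&\text{if }a\in A\setminus B,\\ C(a)&\text{otherwise.}\end{cases}\tag{1}$$

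An outermost term $\mathbb P(\gamma)$ has the value $\mu([\![\gamma]\!]_{0,0})$, where the cut $0$ reveals nothing.

In [4], the value (1) is defined through a disintegration kernel. By the defining identity of such a kernel, that value is a version of the conditional probability above. Changing an event on a null set changes its conditional probability only on a null set. We may therefore treat all events up to null sets.

### 3.3 Related work

To our knowledge, the proof in [4] is the only earlier proof of the main theorem. The ideas we combine have the following sources.

Staiger [12] showed that measure and Baire category agree on $\omega$-regular sets, and Varacca and Völzer [15] developed this for probabilistic systems. Lemma 1 is the standard elementary case. Finkel [8] showed that $\omega$-regular sets are regular open sets up to meager sets. Mio, Skrzypczak and Michalewski [9] eliminated the category quantifier from S1S, and showed that the measure quantifier makes S1S undecidable. The latter result does not apply here, since DTL has no quantifier that detects a null set of traces.

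Our clause for negation and our correctness lemma follow the pattern of Cohen's forcing [6]. Translating quantifiers into projections goes back to Büchi [3], and is familiar from HyperCTL\* [5] and from logics of knowledge with perfect recall [14]. The construction for $\mathsf U$ and $\mathsf G$ uses the idea of Schützenberger's bimachines [11].

## 4 Qualitative Fragment

Throughout this section, $M$ is precisely labeled and $N=|\alpha|+|M|$. Cascade compatibility is defined in Section 4.1.

**Theorem 2.** *Fix $k$. For qualitative formulas $\alpha$ of alternation depth $k$ that are cascade-compatible with a precisely labeled Markov chain $M$, one can decide $M\models\alpha$ in deterministic space $\exp_k(N^{O(1)})$.*

The bound in [4] is $NSPACE(g(k+1,N))$, that is, nondeterministic space bounded by a tower of $k+1$ exponentials in $N$ with some constant base. Theorem 2 implies it, since $\exp_k(N^{O(1)})\le\exp_{k+1}(N)$ for large $N$.

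### 4.1 Cascade property

**Definition 3** ([4]). The measure $\mu$ has the *cascade property* for $D\subseteq AP$ if

$$\mu(Z\mid\mathsf{Cyl}(u))=\mu(Z\mid\mathsf{Cyl}(v))$$

whenever $u$ and $v$ are paths of the same length $m$ that agree on $D$, and $Z$ is an event determined by the values of $D$ at positions $\ge m$.

For an occurrence of a subformula, let $D$ be the union of the sets $B$ of the probabilistic operators above it. The formula $\alpha$ is *cascade-compatible* with $M$ if $\mu$ has the cascade property for all these sets $D$.

From now on, a subformula means an occurrence, together with its set $D$. We consider it only in *admissible* contexts $(C,n)$: those with $C(a)=\omega$ for $a\in D$ and $C(a)\le n$ for all other $a$. Evaluation from $(0,0)$ meets no other contexts.

**Lemma 4.** *Let $C$ be a cut such that $\mu$ has the cascade property for $D=C^{-1}(\omega)$. Let $u$ be a path whose length $m$ is at least every finite value of $C$. Then, for almost every $T$,*

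$$\mu(\mathsf{Cyl}(u)\mid\mathcal F_C)(T)>0\iff T\sim_C u .$$

*Proof.* The event $Y=\{T:T\sim_C u\}$ lies in $\mathcal F_C$. It is a disjoint union of cylinders $\mathsf{Cyl}(v)$, where each $v$ has length $m$ and agrees with $u$ on $D$. One of them is $\mathsf{Cyl}(u)$.

Let $F\in\mathcal F_C$. On $Y$, the revealed values before position $m$ are fixed. So $F\cap Y=Z\cap Y$ for an event $Z$ determined by the values of $D$ at positions $\ge m$. By the cascade property, $Z$ has the same conditional probability in each of the cylinders, and hence also in $Y$. Thus

$$\mu(F\cap\mathsf{Cyl}(u))=\frac{\mu(\mathsf{Cyl}(u))}{\mu(Y)}\,\mu(F\cap Y).$$

This says that $\mu(\mathsf{Cyl}(u)\mid\mathcal F_C)$ is a positive multiple of $\mathbf 1_Y$. ∎

### 4.2 Forcing

We work with formulas built from atoms by $\wedge,\vee,\mathsf X,\mathsf U,\exists$ and unrestricted negation. We use the abbreviations

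$$\mathsf G\gamma=\neg(\mathit{true}\ \mathsf U\ \neg\gamma),\qquad \gamma_1\,\mathsf R\,\gamma_2=\mathsf G\gamma_2\vee\big(\gamma_2\,\mathsf U\,(\gamma_1\wedge\gamma_2)\big),$$

which give $\mathsf G$ and $\mathsf R$ their usual meaning. The operator $\forall$ is the dual of $\exists$ and will be eliminated in Section 4.4.

An *atom* is $\mathit{true}$, a literal, or a *table*. A table is a set $K$ of paths of length $N$, and its event is $\{T:T[N]\in K\}$ in every context. Tables serve only to sharpen the space bound.

**Definition 5.** Let $w$ be a finite path. The relation $w\Vdash_{C,n}\gamma$, read "$w$ *forces* $\gamma$", is false if $|w|\le n$. For $|w|>n$ it is given by the following clauses.

| $\gamma$ | $w\Vdash_{C,n}\gamma$ if and only if |
|---|---|
| $\mathit{true}$ or a literal | $w(n)$ satisfies it |
| a table $K$ | some prefix of $w$ is in $K$ |
| $\gamma_1\wedge\gamma_2$, $\ \gamma_1\vee\gamma_2$ | $w$ forces both, respectively at least one, in $(C,n)$ |
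| $\mathsf X\gamma_1$ | $w\Vdash_{C,n+1}\gamma_1$ |
| $\gamma_1\,\mathsf U\,\gamma_2$ | for some $j\ge n$, $\ w\Vdash_{C,j}\gamma_2$ and $w\Vdash_{C,i}\gamma_1$ for all $n\le i<j$ |
| $\exists_{A,B}\gamma_1$ | $v\Vdash_{C',n}\gamma_1$ for some path $v\sim_{C'}w$ of the same length as $w$ |
| $\neg\gamma_1$ | no extension $v$ of $w$ has $v\Vdash_{C,n}\gamma_1$ |

Here $C'$ is the cut from (1).

### 4.3 Automata construction

Let $\Sigma=S\cup(S\times2^{AP})$. Letters in $S$ are *plain*, and the others are *marked*. For $n\le|w|$, the *code* $\langle w,C,n\rangle$ is obtained from $w$ by replacing each $w(j)$ with $j<n$ by

$$\big(w(j),\{a:j<C(a)\}\big).$$

In an admissible context, advancing the timestamp just replaces the first plain letter $s$ by $(s,D)$. The *path automaton* checks that the states underlying a word form a path. It remembers the last state read, so it has $|S|+1$ states.

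A *description* is a combination, by $\wedge$ and $\vee$, of NFAs and complemented NFAs over $\Sigma$. It *describes* $\gamma$ if, for all admissible $(C,n)$ and all paths $w$ with $|w|>n$, it accepts $\langle w,C,n\rangle$ exactly when $w\Vdash_{C,n}\gamma$. It is *positive* if none of its NFAs is complemented. Its *width* is the total number of bits needed to store one state of each NFA, counting at least one bit for each.

Products and disjoint unions turn a positive description into a single NFA without increasing the width. The subset construction turns any description of width $b$ into a positive one of width at most $2^b$.

**Lemma 6.** *Every formula has a description. More precisely, suppose that the operands are described using $r$ NFAs of total width $b$.*

1. *An atom is described by an NFA of width $O(N^2)$.*
2. *For $\wedge,\vee,\mathsf X$ there is a description of width at most $b+r+2$. It is positive if the given ones are.*
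3. *If the description of $\gamma$ is positive, then $\exists_{A,B}\gamma$ is described by an NFA, and $\neg\gamma$ by a complemented NFA, each of width $b+O(N)$.*
4. *Each of $\gamma_1\,\mathsf U\,\gamma_2$ and $\mathsf G\gamma$ is described by an NFA of width $2^{O(b+N)}$.*

*Each construction takes time $2^{O(b'+N)}$, where $b'$ is the stated bound on the width.*

*Proof.* The first assertion follows from items 1–4 by induction, since any description can be made positive.

**Atoms.** For $\mathit{true}$ or a literal, inspect the first plain letter. For a table, store the first $N$ states.

**Boolean operators and $\mathsf X$.** For $\wedge$ and $\vee$, combine the given descriptions. For $\mathsf X$, give each NFA one more bit, so that it reads the first plain letter $s$ as $(s,D)$. Add a conjunct checking that there are at least two plain letters.

**Existential operator.** Let $\mathcal A$ be a single NFA describing $\gamma$. The new NFA guesses $v$ letter by letter and checks it with the path automaton.

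* On $(s,V)$, it guesses a state $s'$ that agrees with $s$ on $V\cup A\cup B$, and feeds $(s',V\cup A\cup B)$ to $\mathcal A$.
* On a plain letter $s$, it guesses a state $s'$ that agrees with $s$ on $D\cup B$, and feeds $s'$ to $\mathcal A$.

The words fed to $\mathcal A$ are exactly the codes $\langle v,C',n\rangle$ with $v\sim_{C'}w$ and $|v|=|w|$.

**Negation.** Take the product of $\mathcal A$ with the path automaton. Make a state accepting if a plain word leads from it to an accepting state. Since $\langle wy,C,n\rangle=\langle w,C,n\rangle y$, the resulting NFA accepts $\langle w,C,n\rangle$ exactly when some extension of $w$ forces $\gamma$. Its complement describes $\neg\gamma$.

**Until and globally.** Form the disjoint union of the given NFAs and the path automaton. It has $q\le2^b+|S|+1$ states. Let $h(z)$ be its Boolean $q\times q$ transition matrix on a word $z$. Then $h(zz')=h(z)h(z')$. The matrix $h(z)$ records whether the states underlying $z$ form a path, and whether each given description accepts $z$.

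We claim that an NFA reading $\langle w,C,n\rangle$ can inspect, in order, the matrices

$$h_j=h(\langle w,C,j\rangle),\qquad j=n,\dots,|w|.$$

Let $x_j$ consist of the first $j$ letters of $\langle w,C,|w|\rangle$, and let $y_j=w(j)\cdots w(|w|-1)$. Then $h_j=h(x_j)h(y_j)$. After $j$ letters, the NFA stores $h(x_j)$ and a guess for $h(y_j)$. It computes the former directly, reading a plain letter $s$ as $(s,D)$. It verifies the guesses by checking $h(y_j)=h(w(j))h(y_{j+1})$ at every step and checking that the last guess is the identity. Only the correct guesses pass. This proves the claim, using $2q^2$ bits.

For $j<|w|$, the matrix $h_j$ determines which operands $w$ forces in $(C,j)$. So a constant number of further bits suffices to check the clause for $\mathsf U$.

For $\mathsf G\gamma$, call a matrix $H$ *dead* if it records a path, but there is no plain word $y$ such that $Hh(y)$ records both a path and acceptance by the description of $\gamma$. For a path $v$ with $|v|>j\ge n$, the matrix $h(\langle v,C,j\rangle)$ is thus dead exactly when $v\Vdash_{C,j}\neg\gamma$.

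By definition, $w$ fails to force $\mathsf G\gamma$ exactly when $v\Vdash_{C,j}\neg\gamma$ for some extension $v$ of $w$ and some $j\ge n$. Separating $j<|w|$ from $j\ge|w|$, this happens exactly when

* $h_jh(y)$ is dead for some $n\le j<|w|$ and some $y\in S^*$, or
* $h_{|w|}h(xy)$ is dead for some $x\in(S\times\{D\})^*$ and some $y\in S^+$.

These are tests on the individual matrices $h_j$. They can be precomputed by graph search among the $2^{q^2}$ matrices. The NFA accepts if none of them succeeds.

The time bounds follow because $|\Sigma|=2^{O(N)}$ and each construction is polynomial in $|\Sigma|$ and $2^{b'}$. ∎

### 4.4 Correctness and the algorithm

**Lemma 7.** *For every subformula $\gamma$ and every admissible context $(C,n)$:*

1. *if $w\Vdash_{C,n}\gamma$, then every extension of $w$ forces $\gamma$ in $(C,n)$;*
2. *almost surely, $T\in[\![\gamma]\!]_{C,n}$ if and only if some prefix of $T$ forces $\gamma$ in $(C,n)$.*

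*Proof.* We use structural induction.

**Base case.** Both statements are immediate for atoms.

**Induction step ($\wedge,\vee,\mathsf X,\mathsf U$).** Statement 1 is inherited from the operands. For statement 2, discard the countably many null sets given by the induction hypothesis. The truth of $\gamma$ is then witnessed by finitely many true instances of its operands, each forced by a prefix of $T$. By statement 1, the longest of these prefixes forces them all, so it forces $\gamma$. Conversely, a prefix forcing $\gamma$ supplies such witnesses.

**Induction step ($\exists_{A,B}\gamma_1$).** Let $v$ witness that $w$ forces the formula, and let $ws$ be a path. The paths $v$ and $w$ agree on $D\cup B$. By the cascade property, there is a path $vs'$ such that $s'$ agrees with $s$ on $D\cup B$. Since $|w|>n$, we have $vs'\sim_{C'}ws$. By induction $vs'$ forces $\gamma_1$, and statement 1 follows.

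Up to a null set, $[\![\gamma_1]\!]_{C',n}$ is the union of the cylinders $\mathsf{Cyl}(v)$ with $v\Vdash_{C',n}\gamma_1$. Almost surely, a countable union has positive conditional probability exactly when one of its members does. By Lemma 4, this means that $T\sim_{C'}v$ for one of these paths $v$. That is the clause for $\exists$, applied to $T[|v|]$.

**Induction step ($\neg\gamma_1$).** Statement 1 holds by definition. The set $W=\{w:w\Vdash_{C,n}\gamma_1\}$ is regular by Lemma 6, since for fixed $(C,n)$ the code changes only the first $n$ letters. By Lemma 1, almost every $T$ has a prefix forcing $\gamma_1$ or a prefix with no extension in $W$. The latter may be taken longer than $n$, and then it forces $\neg\gamma_1$. No $T$ has prefixes of both kinds, since by statement 1 the longer one would force both formulas. Statement 2 now follows from the induction hypothesis. ∎

Lemmas 6 and 7 already give decidability: $\mathbb P(\gamma)$ is the probability that a path of $M$ has a prefix in an effectively given regular language. It remains to bound the space.

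Call a subformula of $\alpha$ *bounded* if it contains no $\mathsf U$ or $\mathsf R$ and lies below none.

**Lemma 8.** *A bounded subformula is evaluated in only one context. In that context it is almost surely equivalent to a table, and membership in this table is decidable in polynomial space.*

*Proof.* The operators above the subformula determine its context. All timestamps and finite cut values that arise are less than $N$. Evaluate the subformula recursively on a path $w$ of length $N$, reading $\exists_{A,B}$ and $\forall_{A,B}$ as ordinary quantifiers over the paths $v\sim_{C'}w$ of length $N$. This is correct by Lemma 4 and duality. The recursion stores one path per level. ∎

*Proof of Theorem 2.* Suppose first that $\alpha$ contains no $\mathsf U$ or $\mathsf R$. By Lemma 8, each $\mathbb P(\gamma)$ is a sum of numbers $\mu(\mathsf{Cyl}(w))$ over a table. These numbers have a common denominator of polynomial length, so polynomial space suffices. We may therefore assume that $\mathsf U$ or $\mathsf R$ occurs, and hence that $k\ge2$.

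**Normal form.** Consider an outermost term $\mathbb P(\gamma)$. Replace the maximal bounded subformulas of $\gamma$ by their tables.

The *dual* $\overline\beta$ of a formula $\beta$ complements the atoms and exchanges $\wedge$ with $\vee$, $\mathsf U$ with $\mathsf R$, and $\exists$ with $\forall$. It defines the complementary event. Working from the root of $\gamma$ downwards, replace $\forall_{A,B}\beta$ by $\neg\exists_{A,B}\overline\beta$ and continue inside $\overline\beta$.

In this process, the operand of a probabilistic operator ends up dualized exactly when that operator was originally $\forall$. Thus a new negation that lies below a probabilistic operator marks an alternation in the original formula.

**Construction.** Build a description from the leaves upwards by Lemma 6. After each new negation that lies below a probabilistic operator, make the description positive. This ensures the hypothesis of item 3 wherever it is needed. Treat $\mathsf R$ as one step, consisting of two parallel uses of item 4.

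Call these subset constructions, and the steps for $\mathsf U$ and $\mathsf R$, *expensive*. They raise the total width $b$ of their inputs to at most $2^{O(b+N)}$. Every description has $O(N)$ NFAs, so any other step adds only $O(N^2)$ to the total width. There are $O(N)$ steps in all. By induction on $e$, the width is at most $\exp_e(N^{O(1)})$ if every branch has at most $e$ expensive steps.

We can take $e=k-1$. A branch with $t$ alternations and $u$ occurrences of $\mathsf U$ or $\mathsf R$ has $t+u$ expensive steps.

* If $u\ge1$, then $t+u\le k-u\le k-1$.
* If $u=0$, the branch ends in a table. Either this table is all of $\gamma$, so $t=0$, or its parent contains $\mathsf U$ or $\mathsf R$ by maximality, so $t+2\le k$.

Consequently, all descriptions can be built and stored in space $\exp_k(N^{O(1)})$. The total number $q$ of their states satisfies the same bound.

**Probabilities.** Note that $\langle w,0,0\rangle=w$. Run $M$ together with the subset constructions of the NFAs describing $\gamma$. This is a Markov chain with at most $|S|2^q$ states, which we do not store. Call a state a *target* if the description accepts there. By Lemma 7, $\mathbb P(\gamma)$ is the probability of reaching a target.

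The reachability probabilities are the unique solution of a linear system [1, Section 10.1.1]. Its unknowns equal $1$ at targets, equal $0$ at states that cannot reach a target, and equal the weighted average over the successors elsewhere. For an inequality of $\alpha$, combine the systems of its terms and add an unknown $z$ with the equation $z=\sum_i c_i\mathbb P(\gamma_i)-c$. After clearing denominators, Cramer's rule gives the sign of $z$ from two integer determinants. The matrices have size $2^{O(q+N)}$.

Graph reachability [10] and integer determinants [2] are computable in space polylogarithmic in the input length. We run these algorithms and recompute each bit of their input when it is needed. This takes space $(q+N)^{O(1)}\le\exp_k(N^{O(1)})$. Finally, we evaluate the Boolean combination of the inequalities. ∎

## 5 Linear Fragment

The other decidability theorem of [4] has a short proof in the same notation. Here we claim only a more compact presentation. As in [4], the method is the linear-algebraic equivalence test of Tzeng [13].

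A *linear formula* $\chi$ is a Boolean combination of statements $\mathbb P(O_1\cdots O_r\,\eta)=1$. Each $O_i$ is $\mathsf X$, $\mathsf G$ or an operator $\forall_{B,\emptyset}$. The formula $\eta$ has the form

$$\mathbb P(\kappa_1\mid[A_1],\emptyset)=\mathbb P(\kappa_2\mid[A_2],\emptyset)$$

with LTL formulas $\kappa_1,\kappa_2$. The chain $M$ is now arbitrary.

**Theorem 9** ([4]). *For linear $\chi$, one can decide $M\models\chi$ in time polynomial in $|M|$ and exponential in $|\chi|$.*

*Proof.* We have $\mu(E\mid\mathcal F)=1$ almost surely exactly when $\mu(E)=1$. Also, a countable intersection has measure one exactly when all its members do. So $\mathbb P(O_1\cdots O_r\eta)=1$ says that $\eta$ holds almost surely in every context $(C,n)$ reached from $(0,0)$ through $O_1,\dots,O_r$.

Let $V_i$ be the union of the sets $B$ to the right of $O_i$. A position stepped over by $O_i$ is revealed by $C$ exactly on $V_i$. Hence the sequences of marks of these contexts form the concatenation, over the temporal operators $O_i$, of $V_i$ for $\mathsf X$ and $V_i^*$ for $\mathsf G$. The codes $\langle w,C,n\rangle$, where $w$ is a path of length $n$ (or is empty if $n=0$), are therefore recognized by an NFA $\mathcal K$ of polynomial size.

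For $i=1,2$, let $p_i(s)$ be the probability of $\kappa_i$ from state $s$. These vectors are computable in time polynomial in $|M|$ and exponential in $|\kappa_i|$ [7]. Let $\Delta_i(s,V)$ be the matrix $P$ with row $t$ set to zero whenever $l(t)$ and $l(s)$ differ on $V\cup A_i$. Extend $\Delta_i$ multiplicatively to words, and put $v_i(x)=\iota\Delta_i(x)$.

For $x=\langle w,C,n\rangle$, the entry of $v_i(x)$ at $t$ is the probability of matching the values of $w$ revealed by the updated cut and being in state $t$ at time $n$. On paths beginning with $w$, the $i$-th side of $\eta$ thus equals $v_i(x)p_i/v_i(x)\mathbf 1$, and the denominator is positive. We must therefore check that

$$\big(v_1(x)\otimes v_2(x)\big)\,(p_1\otimes\mathbf 1-\mathbf 1\otimes p_2)=0\qquad\text{for all }x\text{ accepted by }\mathcal K.\tag{2}$$

For each state of $\mathcal K$, we compute a basis of the span of the vectors $v_1(x)\otimes v_2(x)$, where $x$ leads to that state. Start with $\iota\otimes\iota$ at the initial states. Along each transition with letter $\sigma$, multiply the stored vectors by $\Delta_1(\sigma)\otimes\Delta_2(\sigma)$. Keep a product only if it enlarges the span at the destination.

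At most $|S|^2$ vectors are kept per state. Each of them thus comes from a word of polynomial length and has polynomial bit length. By linearity, it suffices to test (2) on the bases at the accepting states. ∎

## 6 Conclusion

On precisely labeled, cascade-compatible Markov chains, every qualitative DTL property is almost surely witnessed by a finite prefix, and the witnessing prefixes form a regular language. This removes automata on infinite words and limits of conditional probabilities from the proof of the model-checking theorem. It also places the problem in $k$-fold exponential space. We have not addressed whether this bound is optimal.

## References

1. C. Baier and J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
2. A. Borodin, S. Cook and N. Pippenger. Parallel computation for well-endowed rings and space-bounded probabilistic machines. *Information and Control* 58:113–136, 1983.
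3. J. R. Büchi. Weak second-order arithmetic and finite automata. *Z. Math. Logik Grundlagen Math.* 6:66–92, 1960.
4. M. Carelli and B. Finkbeiner. Disintegration Temporal Logic for probabilistic hyperproperties. arXiv:2607.15223, 2026.
5. M. R. Clarkson, B. Finkbeiner, M. Koleini, K. K. Micinski, M. N. Rabe and C. Sánchez. Temporal logics for hyperproperties. *POST*, 2014.
6. P. J. Cohen. *Set Theory and the Continuum Hypothesis*. Benjamin, 1966.
7. C. Courcoubetis and M. Yannakakis. The complexity of probabilistic verification. *J. ACM* 42(4):857–907, 1995.
8. O. Finkel. The automatic Baire property and an effective property of $\omega$-rational functions. *LATA*, 2020.
9. M. Mio, M. Skrzypczak and H. Michalewski. Monadic second order logic with measure and category quantifiers. *Logical Methods in Computer Science* 14(2), 2018.
10. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.* 4(2):177–192, 1970.
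11. M. P. Schützenberger. A remark on finite transducers. *Information and Control* 4:185–196, 1961.
12. L. Staiger. Rich $\omega$-words and monadic second-order arithmetic. *CSL*, 1997.
13. W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM J. Comput.* 21(2):216–227, 1992.
14. R. van der Meyden and N. V. Shilov. Model checking knowledge and time in systems with perfect recall. *FSTTCS*, 1999.
15. D. Varacca and H. Völzer. Temporal logics and model checking for fairly correct systems. *LICS*, 2006.
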